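\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\gD}{\Delta}
\newcommand{\gL}{\Lambda}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\go}{\omega}
\newcommand{\gs}{\sigma}

\title{Brownian Motions on Countable Metric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feller's theorem, which parametrizes Brownian motions by boundary conditions at the
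vertices, is extended to metric graphs with countably many edges of arbitrary lengths,
and its exact range of validity is determined. It holds for diffusions if and only if no
ray with square summable edge lengths converges to a point of the graph, for c\`adl\`ag
processes if and only if the vertices do not accumulate, and for right continuous
processes if and only if there are finitely many vertices. Conversely, all admissible
boundary conditions, local or not, are realized pathwise on every such graph. For finite
graphs the results settle a problem of Werner on the domain of the generator.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sect1}

The question of how a Brownian particle may behave at a boundary goes back to
Feller~\cite{Fe52} and Wentzell~\cite{We56}. On the half line they found four mechanisms:
killing, reflection, delay, and jumps into the interior. Each contributes one term to a
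boundary condition for the generator. It\^o and McKean~\cite{ItMc63} built the
corresponding paths, and It\^o's excursion theory~\cite{It72} later explained why the list
is complete, see also~\cite{Ro83}.

On graphs the subject began with the work of Walsh~\cite{Wa78}, Baxter and
Chacon~\cite{BaCh84}, and Freidlin and Wentzell~\cite{FrWe93}. Kostrykin, Potthoff and
Schrader~\cite{KPS} proved Feller's theorem for finite metric graphs: the Brownian motions
which are continuous up to their lifetime correspond bijectively to the families of local
Wentzell conditions. Werner~\cite{WeS,WeI,WeII} allowed jumps from the vertices of a
finite graph. He showed that the domain of the generator is \emph{contained} in a space
defined by non-local conditions, and he constructed a process for each such space. He
obtained equality for star graphs and intervals, and left the general case
open~\cite[Section~1]{WeI}. More recent work treats star
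graphs~\cite{BoPi25,To26} and general diffusions on finite graphs~\cite{An25}. For
infinite graphs there is an extensive theory in the symmetric case~\cite{KoNi22}, and a
construction on spaces of finite total length~\cite{GeKo14}, but we know of no
counterpart of the classification in~\cite{KPS}.

In the present article the graph is only assumed to be countable. Vertices may have
infinite degree, edges may be arbitrarily short, and a process may visit infinitely many
vertices in every initial time interval. We prove that the boundary conditions at the
vertices classify
\begin{itemize}
\item all Brownian motions if and only if there are finitely many vertices;
\item the c\`adl\`ag ones if and only if the vertices do not accumulate;
\item the diffusions if and only if no ray whose edge lengths are square summable
converges to a point of the graph.
\end{itemize}
The second case includes all locally finite graphs, and the third includes in addition
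all trees. We also determine which boundary conditions occur. When vertices accumulate,
they can no longer be chosen independently of each other.

The gluing of star graphs used in~\cite{KPS,WeII} requires that the passages between
vertices form a sequence, which is false in our setting. Instead we start with all
vertices absorbing and release them one at a time, by transfinite recursion. A single
step is It\^o's synthesis of a process from its excursions~\cite{It72,Sa86}, and Baire's
theorem shows that the recursion does not get stuck. Several ideas are borrowed from the
theory of Markov chains: adding one state at a time~\cite{Fr71}, restarting after an
explosion~\cite{Do45}, and the relation between explosion and uniqueness~\cite{Re57}.

The article is organized as follows. Section~\ref{sect2} contains the definitions and the
statements. Section~\ref{sect3} translates boundary conditions into excursion measures,
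and section~\ref{sect4} sets up the recursion. The existence theorem is proved in
section~\ref{sect5}, and Feller's theorem in section~\ref{sect6}. Section~\ref{sect7}
deals with the counterexamples and with the generator. An appendix contains two lemmas
on rays.

Outside the three cases above we show that Feller's theorem is false, but we do not
classify the additional processes which appear there. It would be interesting to describe
them in terms of a Martin boundary. Graphs with uncountably many edges are not treated.

\section{Main Results}\label{sect2}

A \emph{metric graph} $\cG$ consists of countably many \emph{edges}, that is, intervals
$[0,\rho_l]$ with $0<\rho_l<\infty$ or half lines ($\rho_l=\infty$), whose endpoints are
identified in some way to form the set $V$ of \emph{vertices}. Multiple edges and
tadpoles are allowed. The distance $d(\xi,\eta)\in[0,\infty]$ is the infimum of the
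lengths of the paths from $\xi$ to $\eta$ made of finitely many pieces of edges. Our only
standing assumption is that distinct vertices have positive distance, so that $d$ is a
metric. Then $\cG$ is $\gs$-compact and $V$ is closed.

We write $\cL(v)$ for the set of edges incident with $v$, where a tadpole is counted once
for each of its two directions. For $l\in\cL(v)$, the point $(l,x)$ is reached by moving
the length $x$ from $v$ along $l$, and $u'(v_l)$ is the derivative of $u$ at $v$ in this
direction. We adjoin an isolated cemetery point $\gD$ and put $\cG_\gD=\cG\cup\{\gD\}$.
The bounded Borel functions on $\cG$ form the space $B(\cG)$, and they are extended by
$f(\gD)=0$.

\begin{definition}\label{defBM}
A \emph{Brownian motion} on $\cG$ is a normal strong Markov process $X$ with right
continuous paths in $\cG_\gD$, for which $\gD$ is a trap, and which, when started inside
an edge and stopped on reaching $V$, is equivalent to standard Brownian motion on that
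edge with absorption at the endpoints. With $\zeta$ denoting the lifetime, $X$ is called
\emph{c\`adl\`ag} if a.s.\ it has left limits in $\cG$ on $(0,\zeta)$, and a
\emph{diffusion} if a.s.\ it is continuous on $[0,\zeta)$.
\end{definition}

Filtrations satisfy the usual conditions, and equivalent processes are identified. We
assume neither the Feller property nor the existence of a left limit at $\zeta$. Put
$T_F=\inf\{t\ge0: X_t\in F\}$, $T_v=T_{\{v\}}$, and
\[
Rf(\xi)=E_\xi\int_0^\infty e^{-t}f(X_t)\,dt,\qquad f\in B(\cG).
\]
By the resolvent equation, $R$ determines $X$. The function $u=Rf$ satisfies the first
passage formula
\begin{equation}\label{fp}
u(\xi)=E_\xi\Bigl(\int_0^{T_V}e^{-t}f(X_t)\,dt+e^{-T_V}u(X_{T_V})\Bigr).
\end{equation}
This relation between $u,f\in B(\cG)$ does not depend on $X$. It says that on every closed
edge $u$ is a continuously differentiable solution of $\frac12u''=u-f$. If~\eqref{fp}
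holds with $f=0$, we call $u$ \emph{edgewise harmonic}. Let $h_v$ be the edgewise harmonic
function which equals $1$ at $v$ and $0$ at all other vertices.

A \emph{boundary condition} $W_v$ at $v$ consists of numbers $a_v$, $c_v$, $b_{v_l}$,
$l\in\cL(v)$, in $[0,\infty)$, and a $\gs$-finite measure $\nu_v$ on $\cG\setminus\{v\}$,
such that
\begin{equation}\label{nondeg}
c_v>0,\quad\text{or}\quad b_{v_l}>0\text{ for some }l,\quad\text{or}\quad
\nu_v\text{ has infinite mass}.
\end{equation}
Proportional boundary conditions are identified, and $W_v$ is \emph{local} if $\nu_v=0$.
A family $W=(W_v,\,v\in V)$ is called a set of \emph{data}. We put
\[
\gL_vu=-a_vu(v)+\sum_{l\in\cL(v)}b_{v_l}u'(v_l)+\int\bigl(u(\xi)-u(v)\bigr)\,\nu_v(d\xi).
\]
An equation for $\gL_vu$ is understood to include absolute convergence. If $0\le u\le u(v)$,
then no term is positive, and $\gL_vu$ is always defined in $[-\infty,0]$.

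\begin{definition}\label{defBC}
A Brownian motion $X$ \emph{satisfies} $W_v$ if $\gL_vh>-\infty$ for the function
$h(\xi)=E_\xi(e^{-T_v})$, and if for all $f\in B(\cG)$ the function $u=Rf$ fulfills
\begin{equation}\label{bc}
\gL_vu=c_v\bigl(u(v)-f(v)\bigr).
\end{equation}
\end{definition}

Since $u-f=\frac12u''$, this is the Feller--Wentzell condition. The data which actually
occur are singled out by an analytic test.

\begin{definition}\label{defadm}
The data $W$ are \emph{admissible} if every non-empty set $F\subset V$ contains a vertex
$v$ with the following property. Whenever $\gep>0$, and $g:\cG\to[0,1]$ is edgewise
harmonic with $g(v)=1$ and
\[
\gL_wg=c_wg(w)\quad\text{for all }w\in V\setminus F\text{ with }d(v,w)<\gep,
\]
then $\gL_vg>-\infty$.
\end{definition}

\begin{remark}\label{remadm}
Every such $g$ satisfies $h_v\le g\le1$. Hence $W$ is admissible if
\begin{equation}\label{stable}
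-\gL_vh_v=a_v+\sum_{l\in\cL(v)}\kappa_lb_{v_l}+\int(1-h_v)\,d\nu_v<\infty
\quad\text{for all }v\in V.
\end{equation}
Here $\kappa_l=\sqrt2\tanh(\rho_l/\sqrt2)$ for a tadpole and
$\kappa_l=\sqrt2\coth(\sqrt2\rho_l)$ otherwise. If $V$ has no accumulation point,
then~\eqref{stable} is also necessary: take $F=\{v\}$, $\gep$ small, and $g=h_v$. At a
vertex of finite degree, \eqref{stable} just says that
$\int(1\wedge d(v,\xi))\,\nu_v(d\xi)<\infty$.
\end{remark}

\begin{remark}
Let a vertex $v$ be joined to leaves by edges of lengths $\rho_k\to0$, and let $W_v$ be
local with weights $b_k$. Only $F=\{v\}$ has to be tested, and $g$ is then determined on
all but finitely many edges. If the leaves are reflecting, the data are admissible if and
only if $\sum_kb_k\rho_k<\infty$. If they are traps, the condition is
$\sum_kb_k/\rho_k<\infty$. So the weights need not be summable, and summable weights need
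not be admissible.
\end{remark}

A \emph{ray} is a sequence of distinct vertices $v_0,v_1,\dotsc$ together with edges $l_k$
joining $v_k$ to $v_{k+1}$. It is \emph{short} if $\sum_k\rho_{l_k}^2<\infty$, and it
\emph{converges} if $v_k$ converges to a point of $\cG$. Our first main result is

\begin{theorem}[Feller's theorem for countable metric graphs]\label{thmF}
Let $X$ be a Brownian motion on $\cG$, and assume one of the following:
\begin{enumerate}
\item[(A)] $V$ is finite;
\item[(B)] $X$ is c\`adl\`ag, and $V$ has no accumulation point;
\item[(C)] $X$ is a diffusion, and no short ray converges.
\end{enumerate}
Then $X$ satisfies exactly one boundary condition at every vertex. The resulting data $W$
are admissible, and they are local if $X$ is a diffusion. They determine $X$, which is the
process $X^W$ of theorem~\ref{thmE}.
\end{theorem}

The converse requires no hypothesis on the graph.

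\begin{theorem}\label{thmE}
For all admissible data $W$ there is a c\`adl\`ag Brownian motion $X^W$ which satisfies
$W$. It is a diffusion if $W$ is local. It is minimal: every Brownian motion $X$ which
satisfies $W$ has $R^Xf\ge R^{X^W}f$ for all $f\ge0$.
\end{theorem}

\begin{corollary}
The map $W\mapsto X^W$ is a bijection from the admissible data onto all Brownian motions
if $V$ is finite, and onto the c\`adl\`ag Brownian motions if $V$ has no accumulation
point. If no short ray converges, it is a bijection from the local admissible data onto
the diffusions.
\end{corollary}

For a finite graph the last statement is the correspondence of~\cite{KPS}. Each of the
three geometric hypotheses is necessary, graph by graph.

\begin{theorem}\label{thmS}
\begin{enumerate}
\item[(a)] If $V$ is infinite, there are two different Brownian motions which satisfy the
same admissible data.
\item[(b)] If $V$ has an accumulation point, both can be chosen c\`adl\`ag.
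\item[(c)] If a short ray converges, both can be chosen to be diffusions. Moreover, there
is then a diffusion with infinite lifetime which satisfies no boundary condition at the
limit of the ray.
\end{enumerate}
\end{theorem}

We turn to the generator. Let $C_b^2(\cG)$ consist of those $u\in C_b(\cG)$ which are twice
continuously differentiable off $V$, with $u''$ extending to a function in $C_b(\cG)$. Put
\[
\cH_W=\bigl\{u\in C_b^2(\cG):\ \gL_vu=\tfrac12c_vu''(v)\text{ for all }v\in V\bigr\}.
\]
Fix an enumeration of $V$, and let $\tau_k$ be the first time at which the process is at a
vertex other than the first $k$ ones.

\begin{theorem}\label{thmG}
Suppose that $V$ has no accumulation point, that $W$ is admissible, and let $X=X^W$. Then
$R$ maps $C_b(\cG)$ injectively into itself. The generator $A$, defined on
$\cD(A)=RC_b(\cG)$ by $ARf=Rf-f$, is given by $Au=\frac12u''$, and
\begin{equation}\label{dom}
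\cD(A)=\Bigl\{u\in\cH_W:\ \lim_{k\to\infty}E_\xi\bigl(e^{-\tau_k}u(X_{\tau_k})\bigr)=0
\text{ for all }\xi\in\cG\Bigr\}.
\end{equation}
The following statements are equivalent:
\begin{enumerate}
\item[(i)] $\tau_k\to\infty$ a.s., for every starting point;
\item[(ii)] $\cD(A)=\cH_W$;
\item[(iii)] $X^W$ is the only Brownian motion which satisfies $W$.
\end{enumerate}
They hold for all local admissible data if and only if $\cG$ contains no short ray.
\end{theorem}

The following consequence solves the problem left open in~\cite{WeI}. Here $C_0^2(\cG)$
consists of those $u\in C_b^2(\cG)$ for which $u$ and $u''$ vanish at infinity.

\begin{corollary}\label{corW}
Let $X$ be a Brownian motion on a finite metric graph, with generator $A_0$ on $C_0(\cG)$.
There is exactly one set of admissible data $W$ with $\cD(A_0)\subset\cH_W$, and
$\cD(A_0)=\cH_W\cap C_0^2(\cG)$. Thus the inclusions in \cite[Theorem~1.1]{WeI}
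and~\cite[Theorem~1.1]{WeII} are equalities.
\end{corollary}

\section{Excursions from a Vertex}\label{sect3}

We first recall some facts from the general theory~\cite{BlGe68,Sh88}. Since $V$ is
countable, \eqref{fp} shows that a Brownian motion is a Borel right process. We shall use
the following criterion (see \cite[Theorems~I.8.11, II.2.12]{BlGe68}
and~\cite[\S7]{Sh88}); by the resolvent equation one value of the parameter suffices.
\begin{itemize}
\item[(R)] A normal Markov process with right continuous paths and a Borel transition
function is strongly Markovian if and only if $t\mapsto Rf(X_t)$ is a.s.\ right continuous
for every $f\in B(\cG)$.
\end{itemize}

A set $F\subset V$ is \emph{finely closed} for $X$ if $P_\xi(T_F>0)=1$ for all $\xi\notin F$.
In this case $X_{T_F}\in F$ on $\{T_F<\infty\}$, and the stopped process
$X^{[F]}=X(\,\cdot\wedge T_F)$ is again a Brownian motion. Closed sets and sets of traps
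are finely closed, and so is the \emph{fine closure} $\{\xi:P_\xi(T_F=0)=1\}\subset V$ of
any $F\subset V$. We say that $X$ \emph{extends $Y$ from $F$} if $F$ is finely closed for
$X$ and $X^{[F]}=Y$. Then
\begin{equation}\label{ext}
R^Xf=R^Y\bigl(1_{\cG\setminus F}f+1_FR^Xf\bigr).
\end{equation}
A vertex $v\in F$ is \emph{finely isolated} in $F$ if $P_v(T_{F\setminus\{v\}}>0)=1$. The
strong Markov property gives:
\begin{itemize}
\item[(P)] If $v$ is finely isolated in a finely closed set $F$, then a.s.\ only finitely
many passages from $v$ to $F\setminus\{v\}$ occur in a bounded time interval.
\end{itemize}
Indeed, their durations are independent copies of a strictly positive random variable.

Fix $v\in V$. An \emph{excursion} is a right continuous path $\go$ in $\cG_\gD$ with
$H=\inf\{t>0:\go_t=v\}\in(0,\infty]$ and $\go_t=v$ for $t\ge H$. Let $Q_\xi$, $\xi\ne v$, be
the law of $X$ started at $\xi$ and stopped at $T_v$. A $\gs$-finite measure $\n$ on
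excursions is \emph{Markovian} if for every stopping time $S\ge0$, on
$\{S<\infty,\,\go_S\ne v\}$ the shifted path has the conditional law $Q_{\go_S}$. An
\emph{It\^o pair} $(c,\n)$ consists of a number $c\ge0$ and a Markovian measure such that
$c>0$ or $\n$ has infinite mass, and
\begin{equation}\label{fin}
\n(1-e^{-H})<\infty,\qquad \n\bigl(\sup\nolimits_td(\go_t,v)>\gep\bigr)<\infty
\quad\text{for all }\gep>0.
\end{equation}
Given such a pair, take a Poisson point process $(s,\go^s)$ with intensity $ds\otimes\n$,
and put $\gs_s=cs+\sum_{r\le s}H(\go^r)$. As long as it is finite, $\gs$ is strictly
increasing. The \emph{synthesized path} $Z$ is defined by
\[
Z_t=\go^s_{t-\gs_{s-}}\quad\text{if }\gs_{s-}\le t<\gs_s,\qquad
Z_t=v\quad\text{otherwise}.
\]
If $t$ lies in no interval $[\gs_{s-},\gs_s)$, then $t=\gs_L$ with $L=\inf\{s:\gs_s>t\}$,
and the excursions met just after $t$ have indices just above $L$. By~\eqref{fin}, only
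finitely many excursions with bounded index leave a given ball around $v$. Hence $Z$ is
right continuous. In the same way, $Z_{t-}=v$ at every $t>0$ which lies in no interval
$(\gs_{s-},\gs_s]$.

We quote It\^o's theorem~\cite{It72}; for right processes see~\cite{Ma75,Sa86,FiGe06}.

\begin{theorem}\label{thmIto}
If $v$ is regular for itself, that is, if $X$ started at $v$ a.s.\ visits $v$ at
arbitrarily small positive times, then there is an It\^o pair whose synthesized path has
the law of $X$ under $P_v$.
\end{theorem}

For a synthesized path the compensation formula gives
\begin{equation}\label{res}
Rf(v)\,\bigl(c+\n(1-e^{-H})\bigr)=cf(v)+\n\Bigl(\int_0^He^{-t}f(\go_t)\,dt\Bigr).
\end{equation}
If $v$ is not regular for itself, then \eqref{res} holds with $c=0$ and with $\n$ the law of
$X$ under $P_v$, stopped at its first return to $v$. In both cases we speak of the
\emph{pair of $X$ at $v$}.

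\begin{lemma}\label{lemuniq}
Up to a common factor there is only one pair of a number $c\ge0$ and a Markovian measure
$\n$ with $0<c+\n(1-e^{-H})<\infty$, such that \eqref{res} holds for all $f\in B(\cG)$.
\end{lemma}

\begin{proof}
Normalize by $c+\n(1-e^{-H})=1$. Since \eqref{res} is trivially true for $f=1$ on
$\cG_\gD$, it holds for all bounded Borel functions on $\cG_\gD$. The choice $f=1_{\{v\}}$
determines $c$. Replacing $f$ by $\xi\mapsto E_\xi(f(X_s);s<T_v)$, we see that
$\int_s^\infty e^{-t}\,\n(f(\go_t);t<H)\,dt$ is determined for all $s\ge0$. For continuous
$f$ the integrand is right continuous in $t>0$. So the distributions of $\go_t$ on
$\{t<H\}$ are determined, and by the Markov property so is $\n$.
\end{proof}

Now let a boundary condition $W_v$ be given. For $l\in\cL(v)$ define a measure $\n_l$ as
follows. Take It\^o's measure of positive Brownian excursions, normalized so that the
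level $x$ is reached with mass $1/x$, and run the excursion along $l$. If it arrives at
the other end of $l$, and this is a vertex $w\ne v$, continue with the law $Q_w$; if the
other end is $v$, stop. Put
\[
\n_v^X=a_vQ_\gD+\int Q_\xi\,\nu_v(d\xi)+\sum_{l\in\cL(v)}b_{v_l}\n_l .
\]
This measure is Markovian, and it depends on $X$ only through $X^{[\{v\}]}$. The quantities
$a_v$, $\nu_v$ and $b_{v_l}$ can be read off from the way its excursions begin.
By~\eqref{nondeg}, $c_v>0$ or $\n_v^X$ has infinite mass. With $h(\xi)=E_\xi(e^{-T_v})$ and
$Kf(\xi)=E_\xi\int_0^{T_v}e^{-t}f(X_t)\,dt$ we have
\begin{equation}\label{nL}
\n_v^X(1-e^{-H})=-\gL_vh,\qquad
\n_v^X\Bigl(\int_0^He^{-t}f(\go_t)\,dt\Bigr)=\gL_vKf,
\end{equation}
the latter provided that the former is finite. For the jump part this is obvious. For
$\n_l$, shift the excursion to its first arrival at $(l,x)$. This gives
$(1-h(l,x))/x$ and $Kf(l,x)/x$, and we let $x\downarrow0$, using monotone and dominated
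convergence respectively.

\begin{lemma}\label{lempair}
$X$ satisfies $W_v$ if and only if $v$ is regular for itself and the pair of $X$ at $v$ is
proportional to $(c_v,\n_v^X)$. In particular, $X$ satisfies at most one boundary condition
at $v$.
\end{lemma}

\begin{proof}
For $u=Rf$ we have $u=Kf+u(v)h$ and $|Kf|\le\|f\|(1-h)$. So if $\gL_vh$ is finite, then
$\gL_vu$ converges absolutely, and \eqref{bc} is equivalent to
\[
u(v)(c_v-\gL_vh)=c_vf(v)+\gL_vKf.
\]
By~\eqref{nL} this is \eqref{res} for the pair $(c_v,\n_v^X)$, which proves the ``if'' part.
Conversely, if $X$ satisfies $W_v$, then by lemma~\ref{lemuniq} the pair of $X$ is
proportional to $(c_v,\n_v^X)$. The irregular case, in which $c=0$ and $\n$ is finite, is
excluded by~\eqref{nondeg}.
\end{proof}

\begin{lemma}\label{lemstop}
Suppose that $X$ extends $Y$ from $F$, and that $v\in V\setminus F$. Then $X$ satisfies
$W_v$ if and only if $Y$ does.
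\end{lemma}

\begin{proof}
If $Y$ satisfies $W_v$, then so does $X$, by~\eqref{ext} and because $h^Y\le h^X\le1$.
Conversely, let $X$ satisfy $W_v$, so that under $P_v$ it is synthesized from
$(c_v,\n_v^X)$. Since $T_F>0$ a.s., we have $\n_v^X(T_F<H)<\infty$. Stopping the excursions
at $T_F$ transforms $\n_v^X$ into $\n_v^Y$. Thus $(c_v,\n_v^Y)$ is an It\^o pair, and its
synthesized path is $Y$. Now apply lemma~\ref{lempair}.
\end{proof}

\section{Releasing the Vertices}\label{sect4}

\subsection{Releasing one vertex}
Let $Y$ be a Brownian motion for which $v$ is a trap, let $W_v$ be given, and put
$\n=\n_v^Y$. We call $v$ \emph{ready} for $Y$ if $\n$ satisfies~\eqref{fin}.

The function $h(\xi)=E_\xi(e^{-T_v})$ equals $R^Y1_{\{v\}}$. Every function $R^Yf$ is right
continuous along $\n$-almost every excursion. This follows from (R) and the Markov
property, and, at time $0$ for excursions starting along an edge, from the continuity of
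$R^Yf$ on closed edges. The Markov property at the first time when $1-h(\go_t)>\gd$
therefore yields
\begin{equation}\label{max}
\gd\;\n\bigl(\sup\nolimits_t(1-h(\go_t))>\gd\bigr)\le\n(1-e^{-H}),\qquad\gd>0.
\end{equation}

\begin{proposition}\label{propone}
Suppose that $v$ is ready for $Y$. Let $X$ follow $Y$ up to $T_v$, and then an independent
path $Z$ synthesized from $(c_v,\n)$. Then $X$ is a Brownian motion which satisfies $W_v$,
and which extends $Y$ from every set of traps of $Y$ containing $v$. It is c\`adl\`ag if
$Y$ is. It is a diffusion if $Y$ is a diffusion and $W_v$ is local.
\end{proposition}

\begin{proof}
The path properties follow from those of synthesized paths noted in section~\ref{sect3}.

Next we prove the simple Markov property. By conditioning on $Y$, it is enough to do this
for $Z$ at a fixed time $t>0$. Let $L=\inf\{s:\gs_s>t\}$, which is a stopping time of the
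point process. On $\{\gs_L=t\}$ we have $Z_t=v$. The past of $Z$ is then determined by the
points up to $L$, and its future is synthesized from the points after $L$, which form an
independent copy of the point process. This is the Markov property on that event.

On $\{\gs_L>t\}$ the time $t$ belongs to an excursion interval. Let $\Phi$ be a bounded
functional of $Z$ up to time $t$, and let $\Psi$ be a bounded path functional. With
$r=t-\gs_{s-}$, the compensation formula gives
\[
E\bigl(\Phi\,\Psi(Z_{t+\cdot});\gs_L>t\bigr)
=E\int_0^\infty\!ds\int\n(d\go)\,1_{\{0\le r<H\}}\,\Phi_s(\go)\,\bar\Psi(\go_{r+\cdot}).
\]
Here $\Phi_s(\go)$ is the value of $\Phi$ when $\go$ is appended to $Z$ at time $\gs_{s-}$.
Further, $\bar\Psi(\go')$ is the mean of $\Psi$ along the path $\go'$, continued by an
independent copy of $Z$ after its arrival at $v$. At most one $s$ has $r=0$, and
$\Phi_s(\go)$ depends on $\go$ only up to time $r$. By the Markov property of $\n$ we may
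therefore replace $\bar\Psi(\go_{r+\cdot})$ by $E_{\go_r}(\Psi(X))$. Reading the formula
backwards, we obtain $E(\Phi\,E_{Z_t}(\Psi(X));\gs_L>t)$, as required.

For the strong Markov property let $u=R^Xf$. By construction, \eqref{ext} holds with
$F=\{v\}$. So $u$ is right continuous along the paths of $Y$ and along the excursions.
Moreover $|u-u(v)|\le2\|f\|(1-h)$. By~\eqref{max}, for every $\gd>0$ only finitely many
excursions with bounded index satisfy $\sup_t|u(\go_t)-u(v)|>\gd$. Hence $u(Z_t)$ is right
continuous, for the same reason as $Z$ itself, and (R) applies.

The extension property is clear from the construction. In particular $\n_v^X=\n$, and $X$
satisfies $W_v$ by lemma~\ref{lempair}.
\end{proof}

We say that $X$ arises from $Y$ by \emph{releasing} $v$.

\subsection{Passing to the limit}

\begin{proposition}\label{proplim}
Let $F_1\supset F_2\supset\dotsb$ be subsets of $V$ with intersection $F$, and let $Y^k$ be
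Brownian motions such that $Y^{k+1}$ extends $Y^k$ from $F_k$. Fix $z\in F\cup\{\gD\}$.
Then there is a unique Brownian motion $Y$ with the following properties. It extends
$Y^k$ from $F_k$ for every $k$, and the points of $F$ are traps. With $T_k=T_{F_k}$ and
$T=\sup_kT_k$, it satisfies $Y_T=z$ on the \emph{explosion event}
$\{T_k<T<\infty\text{ for all }k\}$. For $z=\gD$, $Y$ is c\`adl\`ag, or a diffusion, if all
$Y^k$ are.
\end{proposition}

\begin{proof}
Run $Y^1$ until it reaches $F_1$. From there run an independent copy of $Y^2$ until it
reaches $F_2$, and so on. If $F$ is reached, stay there, and on the explosion event put
$Y_t=z$ for $t\ge T$. By the strong Markov property of $Y^k$ and induction, the path
stopped at $T_k$ has the law of $Y^k$. The whole path is a fixed measurable function of
the sequence of these stopped paths, which gives uniqueness. The path properties are
evident.

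Fix $t$. On $\{t<T_k\}$ the Markov property of $Y^m$, $m\ge k$, shows that given the past,
the path $Y_{t+\cdot}$ stopped on reaching $F_m$ has the law of $Y^m$ started at $Y_t$.
Hence the Markov property holds on $\{t<T\}$. On $\{t\ge T\}$ the process is in a trap.

By construction, $R^Yf=R^{Y^k}(1_{\cG\setminus F_k}f+1_{F_k}R^Yf)$. So $R^Yf(Y_t)$ is right
continuous on $[0,T_k)$ for every $k$, and it is constant on $[T,\infty)$. Now apply~(R).
\end{proof}

\subsection{The chain}
Let data $W$ and a set $N\subset V$ be given. We define sets $F_\ga\supset N$ and Brownian
motions $Y^\ga$ by transfinite recursion. Let $F_0=V$, and let $Y^0$ be the Brownian motion
for which all vertices are traps. If some vertex of $F_\ga\setminus N$ is ready for
$Y^\ga$, take the first one in our enumeration, remove it from $F_\ga$ and release it.
This defines $F_{\ga+1}$ and $Y^{\ga+1}$. If there is no such vertex, stop. At a limit
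ordinal $\gamma$ put $F_\gamma=\bigcap_{\ga<\gamma}F_\ga$, and apply
proposition~\ref{proplim} with $z=\gD$ along a sequence $\ga_k\uparrow\gamma$. The result
does not depend on the sequence. Since $V$ is countable, the recursion stops at a
countable ordinal. We call it the \emph{chain for $(W,N)$}.

By induction and lemma~\ref{lemstop}, each $Y^\gb$ has the following properties. It is
c\`adl\`ag, and it is a diffusion if $W$ is local. It extends $Y^\ga$ from $F_\ga$ for all
$\ga<\gb$. The points of $F_\gb$ are traps, and it satisfies $W_v$ for all $v\notin F_\gb$.

\begin{lemma}\label{lemcomp}
Let $u,f\in B(\cG)$ satisfy~\eqref{fp}, and let \eqref{bc} hold at all vertices outside
$F_\gb$. For $\ga\le\gb$ put
\[
u_\ga(\xi)=E_\xi\Bigl(\int_0^{T_{F_\ga}}e^{-t}f(Y^\ga_t)\,dt
+e^{-T_{F_\ga}}u\bigl(Y^\ga_{T_{F_\ga}}\bigr)\Bigr).
\]
If $\gb$ is finite, then $u=u_\gb$. If $u\ge0$ and $f\ge0$, then $u\ge u_\gb$ for any $\gb$.
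\end{lemma}

\begin{proof}
Note that $u_\ga=R^{Y^\ga}(1_{\cG\setminus F_\ga}f+1_{F_\ga}u)$. The difference
$\gd_\ga=u-u_\ga$ vanishes on $F_\ga$, and $\gd_0=0$ by~\eqref{fp}. Suppose that $v$ is
released at step $\ga<\gb$. Put $h=R^{Y^\ga}1_{\{v\}}$ and $\theta=\gd_{\ga+1}(v)$.
By~\eqref{ext},
\[
\gd_{\ga+1}=\gd_\ga+\theta h .
\]
Both $u$ and $u_{\ga+1}$ satisfy~\eqref{bc} at $v$, with the same value $f(v)$. Therefore
$\gL_v\gd_{\ga+1}=c_v\theta$, that is,
\[
\theta\,(c_v-\gL_vh)=\gL_v\gd_\ga .
\]
The bracket is finite and strictly positive by~\eqref{nL} and~\eqref{nondeg}. So
$\gd_\ga=0$ implies $\gd_{\ga+1}=0$. If $\gd_\ga\ge0$, then $\gL_v\gd_\ga\ge0$ because
$\gd_\ga(v)=0$, and hence $\gd_{\ga+1}\ge0$.

At a limit ordinal $\gamma$, write $u_{\ga_k}$ as an expectation for $Y^\gamma$. On
$\{T_{F_\gamma}<\infty\}$ we have $T_{F_{\ga_k}}=T_{F_\gamma}$ for large $k$, and after an
explosion the process is at $\gD$. For $u,f\ge0$, Fatou's lemma thus gives
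$u_\gamma\le\liminf_ku_{\ga_k}\le u$.
\end{proof}

\section{Proof of Theorem~\ref{thmE}}\label{sect5}

For $v\in V$ and $\gep>0$ let $S_\gep=\{w\in V:d(v,w)\ge\gep\}$. This set is closed.

\begin{lemma}\label{lemready}
Let $v$ be a trap for $Y$, and put $g_\gep(\xi)=E_\xi(e^{-T_v};T_v<T_{S_\gep})$. If
$\gL_vg_\gep>-\infty$ for all $\gep>0$, then $v$ is ready for $Y$. In particular this is
the case if $\gL_vh_v>-\infty$.
\end{lemma}

\begin{proof}
Let $\n=\n_v^Y$, and let $\n'$ be its image under stopping at $T_{S_\gep}$. This is the
measure associated with $Y^{[S_\gep]}$, for which $g_\gep$ plays the role of $h$.
By~\eqref{nL}, $\n'(1-e^{-H})$ is finite, and it bounds both $\n(1-e^{-H})$ and
$\n(T_{S_\gep}<H)$.

Suppose that $d(v,\xi)\ge2\gep$. In order to reach a vertex outside $S_\gep$ before
$T_{S_\gep}$, the process started at $\xi$ has to move at least the length $\gep$ inside an
edge. Hence $g_\gep(\xi)\le1/\cosh(\sqrt2\gep)<1$. By~\eqref{max}, the excursions which
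reach distance $2\gep$ from $v$ have finite $\n'$-measure. Since
$\n(T_{S_\gep}<H)<\infty$, they also have finite $\n$-measure. This proves~\eqref{fin}. The
last statement follows from $h_v\le g_\gep\le1$.
\end{proof}

Let $W$ be admissible, and let the chain for $(W,\emptyset)$ end with the set $F$ and the
process $Y$. Suppose that $F\ne\emptyset$, and choose $v\in F$ as in
definition~\ref{defadm}. The function $g_\gep$ of lemma~\ref{lemready} is the resolvent of
$Y^{[S_\gep]}$ applied to $1_{\{v\}}$. It is therefore edgewise harmonic, with values in
$[0,1]$ and $g_\gep(v)=1$. By lemma~\ref{lemstop} it satisfies $\gL_wg_\gep=c_wg_\gep(w)$ at
all vertices $w\notin F\cup S_\gep$. Admissibility gives $\gL_vg_\gep>-\infty$ for all
$\gep>0$. So $v$ is ready, although the chain has stopped, which is a contradiction.

Thus $F=\emptyset$, and $X^W=Y$ satisfies $W$ and has the stated path properties. If $X$ is
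any Brownian motion satisfying $W$, and $f\ge0$, then lemma~\ref{lemcomp} applied to
$u=R^Xf$ gives $R^Xf\ge R^{X^W}f$. This completes the proof.\qed

\section{Proof of Theorem~\ref{thmF}}\label{sect6}

Throughout this section $X$ is a Brownian motion for which (A), (B) or (C) holds. We split
the proof into three lemmas.

\begin{lemma}\label{lemhas}
$X$ satisfies a boundary condition at every vertex. It is local if $X$ is a diffusion.
\end{lemma}

\begin{proof}
Let $(c,\n)$ be the pair of $X$ at $v$. By the Markov property at time $0$, the restriction
of $\n$ to $\{\go_0\ne v\}$ has the form $aQ_\gD+\int Q_\xi\,\nu(d\xi)$.

Almost every excursion with $\go_0=v$ avoids $V$ during some interval $(0,\gd)$. In the
cases (A) and (B) this follows from right continuity, because $v$ is isolated in $V$. In
case (C) it follows from lemma~\ref{lemray}, since any set of excursions of positive
measure is realized by $X$ with positive probability. By the Markov property at rational
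times, such an excursion is continuous on $(0,\gd)$ and stays inside one edge. As it tends
to $v$ for $t\downarrow0$, it starts in a definite direction $l\in\cL(v)$. Let $\Gamma_l$
be the set of these excursions.

For $0<x<\rho_l$ and $\go\in\Gamma_l$, let $S_x$ be the time at which $\go$ arrives at
$(l,x)$, if this happens before it returns to $V$. Otherwise put $S_x=\infty$. The mass
$p(x)=\n(\Gamma_l;S_x<\infty)$ is finite by~\eqref{fin}, or because $\n$ is finite. The
Markov property at $S_x$ gives $p(x')=p(x)\,x/x'$ for $x<x'$. So $p(x)=b_l/x$ for a
constant $b_l$, and after $S_x$ the path has the same law under $\n|_{\Gamma_l}$ as under
$b_l\n_l$. Since $S_x\downarrow0$ on $\Gamma_l$ as $x\downarrow0$, we conclude that
$\n|_{\Gamma_l}=b_l\n_l$.

If $v$ were not regular for itself, $\n$ would be a probability measure carried by
$\{\go_0=v\}$. Then $b_l/x\le1$ for all small $x$, so that $\n=0$, which is absurd. Thus
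$(c,\n)$ is an It\^o pair. Consequently $a<\infty$, $\nu$ is $\gs$-finite, and
\eqref{nondeg} holds for $(a,b,c,\nu)$. By lemma~\ref{lempair}, $X$ satisfies this boundary
condition. Finally, the synthesized path has the left limit $v$ at the start of every
excursion, so $\nu=0$ if $X$ is a diffusion.
\end{proof}

By lemma~\ref{lempair} the boundary conditions are unique. We denote these data by $W$.

\begin{lemma}\label{lembaire}
Every non-empty set $F\subset V$ contains a vertex which is finely isolated in $F$.
\end{lemma}

\begin{proof}
This is clear in the cases (A) and (B), so let $X$ be a diffusion. Suppose that the
statement is false. By the zero--one law, $P_w(T_{F\setminus\{w\}}=0)=1$ for all $w\in F$.
Start $X$ in $F$. Then $M=\{t\in(0,\zeta):X_t\in F\}$ is a.s.\ non-empty. Its closure
$\bar M$ in $(0,\zeta)$ is covered by the countably many closed sets $\{t:X_t=w\}$,
$w\in V$. By Baire's theorem there are an open interval $I\subset(0,\zeta)$ and a vertex
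$w$ such that $\bar M\cap I\ne\emptyset$ and $X=w$ on $\bar M\cap I$.

Then $M\cap I\ne\emptyset$, and so $w\in F$. Choose a rational $q\in I$ to the left of a
point of $M\cap I$. At the stopping time $D_q=\inf\{t\ge q:X_t\in F\}$, which lies in
$\bar M\cap I$, the process is at $w$, and afterwards it avoids $F\setminus\{w\}$ for a
positive time. By the strong Markov property this has probability zero for each $q$ and
$w$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lemident}
Let $N\subset V$ be finely closed for $X$. Then the chain for $(W,N)$ ends with the set $N$
and the process $X^{[N]}$.
\end{lemma}

\begin{proof}
We show by induction that $X$ extends $Y^\ga$ from $F_\ga$, and that a vertex of $F_\ga$ is
ready for $Y^\ga$ if and only if it is finely isolated in $F_\ga$ for $X$. The first
statement is clear for $\ga=0$.

\emph{Successor step.} Assume that $X$ extends $Y^\ga$ from $F_\ga$. Let $v\in F_\ga$ and
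$F'=F_\ga\setminus\{v\}$. If $v$ is finely isolated in $F_\ga$, then $F'$ is finely closed,
and $X^{[F']}$ satisfies $W_v$ by lemma~\ref{lemstop}. This process, stopped at $v$, is
$Y^\ga$. By lemma~\ref{lempair} its pair at $v$ is $(c_v,\n_v^{Y^\ga})$. Hence $v$ is ready,
and $X^{[F']}$ is the process obtained by releasing $v$. Conversely, if $v$ is ready, then
\[
\n_v^X(T_{F'}<H)\le\n_v^{Y^\ga}(H=\infty)<\infty .
\]
So the path synthesized from $(c_v,\n_v^X)$ avoids $F'$ for a positive time, and $v$ is
finely isolated in $F_\ga$.

\emph{Limit step.} Let $\ga_k\uparrow\gamma$; this does not occur in case (A). As an
intersection of finely closed sets, $F_\gamma$ is finely closed. Put $T_k=T_{F_{\ga_k}}$
and $T=\sup_kT_k$ for the process $X$. By proposition~\ref{proplim} it suffices to show that
$X_T=\gD$ a.s.\ on the event $\{T_k<T<\infty\text{ for all }k\}$. On this event none of the
vertices $X_{T_k}\in F_{\ga_k}$ belongs to $F_\gamma$, so every vertex occurs only finitely
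often among them.

Suppose that $T<\zeta$. In case (B) the left limit $X_{T-}$ would be an accumulation point
of $V$, which is impossible. In case (C), $y=X_T=\lim_kX_{T_k}$ is a vertex. We claim that
$X$ avoids $y$ during some interval $(s,T)$. If $y\in F_\gamma$, then $y$ is not visited
before $T$ at all. Otherwise $y$ was released at some step $\gb<\gamma$, and so it is finely
isolated in $F_\gb$. Since $X_{T_k}\in F_\gb\setminus\{y\}$ for large $k$, the claim follows
from~(P). But now lemma~\ref{lemray} says that $X$ avoids $V$ just before $T$, although
$T_k\uparrow T$. This contradiction completes the induction.

Finally suppose that $F_\ga\ne N$. By lemma~\ref{lembaire} some vertex is finely isolated in
$F_\ga\setminus N$. As $N$ is finely closed, it is also finely isolated in $F_\ga$, and hence
it is ready. So the chain stops only at $N$.
\end{proof}

For $N=\emptyset$ the lemma shows that $X$ is the last process of the chain for
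$(W,\emptyset)$, and so $X$ is determined by $W$. Once we know that $W$ is admissible, this
process is $X^W$.

To prove admissibility, let $F\ne\emptyset$, and choose $v$ finely isolated in $F$. Let
$\gep$ and $g$ be as in definition~\ref{defadm}. Let $S$ be the fine closure of
$(F\setminus\{v\})\cup S_\gep$. Then $v\notin S$, the set $N=S\cup\{v\}$ is finely closed,
and $\gL_wg=c_wg(w)$ at all vertices $w\notin N$. Lemmas~\ref{lemident} and~\ref{lemcomp},
the latter with $u=g$ and $f=0$, give
\[
g(\xi)\ge E_\xi\bigl(e^{-T_N}g(X_{T_N})\bigr)\ge E_\xi\bigl(e^{-T_v};T_v<T_S\bigr).
\]
The right hand side is the function $h$ of definition~\ref{defBC} for the process
$X^{[S]}$, which satisfies $W_v$ by lemma~\ref{lemstop}. Since $g(v)=h(v)=1$, we get
$\gL_vg\ge\gL_vh>-\infty$. Theorem~\ref{thmF} is proved.\qed

\section{Discussion of Explosions}\label{sect7}

If \eqref{stable} holds, then by lemma~\ref{lemready} every vertex is ready at every stage.
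The chain then releases the vertices in the order of their enumeration, and passes to the
limit at most once.

\begin{proof}[Proof of theorem~\ref{thmS}]
Choose distinct vertices $y,v_0,v_1,\dotsc$. In case (b) let $v_k\to y$. In case (c) let
$(v_k,l_k)$ be a short ray which converges to $y$, omitting an initial part if necessary.
Let all vertices other than the $v_k$ be traps, that is, only $c$ is non-zero there. In the
cases (a) and (b) put $c_{v_k}=1$, and let $\nu_{v_k}$ be the point mass $2^k$ at
$v_{k+1}$. In case (c) give the weight $1$ to the edge $l_k$ at $v_k$. All other
coefficients are zero, so that \eqref{stable} holds.

Run the chain for $(W,\{y\})$, and pass to the limit once with $z=\gD$ and once with $z=y$.
By lemma~\ref{lemstop} both processes satisfy $W$. Started at $v_0$, they pass through
$v_1,v_2,\dotsc$ in this order. In the cases (a) and (b) the passage from $v_k$ to
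$v_{k+1}$ is a jump after an exponential time of mean $2^{-k}$. In case (c) it is a
reflecting Brownian motion on $l_k$, and it takes the mean time $\rho_{l_k}^2$. So the
explosion time is a.s.\ finite, and the two processes differ. In the cases (b) and (c) the
paths converge to $y$ at this time, which gives the stated path properties.

For the last assertion reverse the direction: give the weight $1$ to $l_k$ at $v_{k+1}$ for
$k\ge0$, and let all other vertices be traps. The resulting diffusion $Y$ visits only
finitely many vertices and has infinite lifetime. Take independent passages of $Y$ from
$v_{k+1}$ to $v_k$, and concatenate them in the order of decreasing $k$. Their total
duration is finite. We obtain a continuous path $Z$ with $Z_0=y$, which ends in the trap
$v_0$ and never returns to $y$. Let $X$ follow $Y$ up to $T_y$, and then $Z$.

After reaching $v_k$, the path $Z$ is a copy of $Y$ which is independent of its past. So
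$X$ is a Markov process. By~\eqref{ext} with $F=\{y\}$, the function $u=R^Xf$ is right
continuous along the paths of $X$, except possibly at the start of $Z$. If $\xi=y$, or
$\xi\in l_k$ with $k\ge m$, then the mean time needed to get from $\xi$ to $v_m$ is at most
$r_m=\sum_{j\ge m}\rho_{l_j}^2$. Hence $|u(\xi)-u(v_m)|\le2\|f\|r_m$, and so
$u(Z_t)\to u(y)$ as $t\downarrow0$. By (R), $X$ is a Brownian motion. As $y$ is not regular
for itself, lemma~\ref{lempair} shows that $X$ satisfies no boundary condition at $y$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmG}]
By remark~\ref{remadm}, \eqref{stable} holds. Thus $\tau_k=T_{F_k}$ for the sets $F_k$ of
the chain, and $X$ is at $\gD$ from the time $\tau=\sup_k\tau_k$ on.

Let $u,f\in B(\cG)$ satisfy~\eqref{fp}. Then
$|u-u(v)|\le(\|f\|+2\|u\|)(1-h_v)$. Since $v$ is isolated in $V$, the edges at $v$ which
are not tadpoles have lengths at least $r$ for some $r>0$. By concavity along the edges,
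$1-h_v(\xi)\le\sqrt2\coth(\sqrt2r)\,d(v,\xi)$ whenever $d(v,\xi)<r$. Hence $u$ is
continuous on $\cG$.

For $f\in C_b(\cG)$ it follows that $u=Rf$ belongs to $C_b^2(\cG)$, with $\frac12u''=u-f$.
So $R$ is injective on $C_b(\cG)$, $Au=\frac12u''$, and $u\in\cH_W$ by~\eqref{bc}.
Conversely, let $u\in\cH_W$ and $f=u-\frac12u''$. Then \eqref{fp} and~\eqref{bc} hold, and
lemma~\ref{lemcomp} gives
\begin{equation}\label{dynkin}
u(\xi)=E_\xi\int_0^{\tau_k}e^{-t}f(X_t)\,dt+E_\xi\bigl(e^{-\tau_k}u(X_{\tau_k})\bigr).
\end{equation}
The first term tends to $Rf(\xi)$. This proves~\eqref{dom}, and that (i) implies (ii).
Formula~\eqref{dynkin} also holds for $u=R^{X'}f$, $f\in B(\cG)$, if $X'$ is any Brownian
motion satisfying $W$. So (i) implies (iii).

Now suppose that (i) fails. Then $\phi(\xi)=E_\xi(e^{-\tau})$ is a non-zero edgewise
harmonic function, and $\phi(\xi)=E_\xi(e^{-\tau_k}\phi(X_{\tau_k}))$ for all $k$. This says
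that $\phi=R^{Y^k}(1_{F_k}\phi)$, and so $\phi\in\cH_W$. By~\eqref{dom},
$\phi\notin\cD(A)$, and (ii) fails.

Next fix a vertex $y$. On $\{\tau<\infty\}$, (P) shows that $y$ is not visited just before
$\tau$. By the Markov property at rational times there is a starting point from which, with
positive probability, $X$ explodes without visiting $y$. By lemma~\ref{lemident},
$X^{[\{y\}]}$ is the last process of the chain for $(W,\{y\})$. In its limit step take $z=y$
instead of $z=\gD$, and then release $y$. The result satisfies $W$ and differs from $X$. So
(iii) fails as well.

If $\cG$ contains a short ray, the local data used in the proof of theorem~\ref{thmS}(c)
violate~(i); the convergence of the ray played no role for this. Conversely, let $W$ be
local, and consider the event $\{\tau<\infty\}$. There the continuous path passes through an
infinite sequence of vertices, in which consecutive terms are distinct and are joined by an
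edge that the path traverses. By (P), every vertex occurs only finitely often. Moving from
each vertex to the one which follows its last occurrence, we extract a ray. By
lemma~\ref{lemsq} this ray is a.s.\ short.
\end{proof}

\begin{proof}[Proof of corollary~\ref{corW}]
By theorem~\ref{thmF}, $X=X^W$ for admissible data $W$, and condition (i) of
theorem~\ref{thmG} holds. Formula~\eqref{fp} on the half lines shows that $R$ maps
$C_0(\cG)$ into $C_0^2(\cG)$. Conversely, every $u\in\cH_W\cap C_0^2(\cG)$ equals
$R(u-\frac12u'')$. Hence $\cD(A_0)=\cH_W\cap C_0^2(\cG)$. If $\cD(A_0)\subset\cH_{W'}$ for
admissible data $W'$, then the generator of $X^{W'}$ on $C_0(\cG)$ extends $A_0$. A
generator has no proper extension which is a generator. So $X^{W'}=X$, and $W'=W$ by
lemma~\ref{lempair}. By remark~\ref{remadm}, the data in~\cite{WeI,WeII} are admissible.
\end{proof}

\appendix

\section{On Short Rays}\label{appA}

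\begin{lemma}\label{lemsq}
Let $X$ be any Brownian motion on $\cG$. Almost surely, for every $t<\infty$,
$\sum_l(\rho_l^2\wedge1)<\infty$, where the sum runs over the edges of finite length whose
midpoint is visited by time $t$.
\end{lemma}

\begin{proof}
Let $U_l$ be the time of the first visit to the midpoint of $l$, and let $D_l$ be the time
which elapses from then until $V$ is reached. Given the past at $U_l$, the variable $D_l$
is distributed as $\rho_l^2D$, where $D$ is the exit time of standard Brownian motion from
$(-\frac12,\frac12)$. The intervals $[U_l,U_l+D_l)$ are pairwise disjoint. Therefore
\[
E(D\wedge1)\;E_\xi\sum_l(\rho_l^2\wedge1)\,1_{\{U_l\le t\}}
\le E_\xi\sum_l(D_l\wedge1)\,1_{\{U_l\le t\}}\le t+1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemray}
Suppose that no short ray converges, and that $X$ is a diffusion. Almost surely the
following holds for all $y\in V$ and $s<t<\zeta$ such that $X\ne y$ on $(s,t)$. If $X_t=y$,
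then $X$ avoids $V$ on some interval $(t-\gd,t)$. If $X_s=y$, then $X$ avoids $V$ on some
interval $(s,s+\gd)$.
\end{lemma}

\begin{proof}
Fix a path which is continuous on $[0,\zeta)$ and has the property of lemma~\ref{lemsq}.
The two statements are symmetric, and we prove the first. Suppose that $X_t=y$, and that
$V$ is visited at times increasing to $t$. Choose $s'\in(s,t)$, and let $C=X([s',t])$.

We claim that $C$ contains no initial segment of any $l\in\cL(y)$. Put
$r=1\wedge(\rho_l/2)$. The open set $O=\{(l,x):0<x<r\}$ has as its boundary $y$ and one
point at distance $r$ from $y$. Just before $t$ the path avoids both points, and it visits
$V$, so it stays outside $O$. Hence $C\cap O\subset X([s',t'])$ for some $t'<t$. The latter
set is compact and does not contain $y$, which proves the claim.

The image of a continuous path in a metric space contains an arc between its endpoints. So
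there is a continuous injective map $\psi:[0,1]\to C$ with $\psi(0)=X_{s'}$ and
$\psi(1)=y$. By the claim, the countable compact set $J=\psi^{-1}(V)$ is infinite. The set
of its accumulation points is again countable and compact, and it is not empty, so it has
an isolated point $p$. On one side of $p$ there is then a monotone sequence $p_k\to p$ of
consecutive points of $J$. Between $p_k$ and $p_{k+1}$ the arc runs through a whole edge.
Thus the vertices $\psi(p_k)$ form a ray which converges to $\psi(p)$. The midpoints of its
edges are visited by time $t$, so the ray is short. This contradicts our assumption.
\end{proof}

\end{document}
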